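# Cambrian cones for arbitrary quivers: the missing c-vectors, the Tits cone, and alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading and Speyer defined sortable elements for every orientation of a Coxeter diagram and described the fibers of the Cambrian projection by polyhedral cones. When the orientation has cycles, some walls of these cones are missing and their pattern-avoidance criterion fails. We solve both problems for every Coxeter group of finite rank and every orientation. Each missing wall is the unique solution of a complementarity problem for the Euler form, and the completed simplicial cones still describe the fibers. For any skew-symmetrizable exchange matrix, they are exactly the maximal g-vector cones meeting the interior of the Tits cone. In particular, the g-vector fan always covers the Tits cone.

## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Omega$ be any orientation of its diagram. For $s\ne t$, put $\kappa_{st}=2\cos(\pi/m(s,t))$ if $m(s,t)<\infty$, and choose $\kappa_{st}=\kappa_{ts}\ge2$ otherwise. Thus $\kappa_{st}\ge1$ on every edge.

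Let $V$ have basis $(\alpha_s)_{s\in S}$. Write $\xi_s$ for the coordinates of $\xi\in V$, write $V_J$ for the span of $\{\alpha_s:s\in J\}$, and put $[y]_+=\max(y,0)$. The *Euler form* is
$$E(\xi,\eta)=\sum_s\xi_s\eta_s-\sum_{s\to t}\kappa_{st}\,\xi_s\eta_t .$$
Put $K(\xi,\eta)=E(\xi,\eta)+E(\eta,\xi)$ and $\omega(\xi,\eta)=E(\xi,\eta)-E(\eta,\xi)$. The group acts by $s\xi=\xi-K(\alpha_s,\xi)\alpha_s$. Every symmetrizable Cartan matrix takes this form after rescaling the simple roots, which changes none of the cones below.

Let $N(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta$ negative, and let $\mathcal N(w)$ be its nonnegative span. The weak order is inclusion of the sets $N(w)$. Let $D\subset V^*$ be the closed dominant chamber. The Tits cone is the convex cone $\mathrm{Tits}=\bigcup_w wD$.

A set $I\subseteq S$ is *acyclic* if it contains no oriented cycle. An order $s_1,\dots,s_m$ of such a set is *admissible* if arrows point from later to earlier letters. An element $v$ is *sortable* if, for some such $I$, it has a reduced word $a_1\cdots a_k$ that is a subword of $(s_1\cdots s_m)^\infty$ in which a letter, once skipped, is never used again. This is a *sorting word* for $v$. Any acyclic $I\supseteq\operatorname{supp}v$ and any admissible order may be used [RS1, RS2].

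Every $w\in W$ has a largest sortable element $\pi(w)$ below it, and $\pi$ preserves existing joins [RS2, Proposition 1.1 and Theorem 1.6].

### Previous results

Let $v$ be sortable, and suppose $I=\operatorname{supp}v\cup\{t\}$ is acyclic. If exactly $i$ letters are used before $t$ is first skipped, define the *skip vector*
$$C^t(v)=a_1\cdots a_i\alpha_t .$$
It does not depend on the admissible order. If $I$ has a cycle, [RS2] leaves $C^t(v)$ undefined. Let $\mathrm{Cone}_\Omega(v)\subseteq V^*$ be the cone on which all the defined skip vectors are nonnegative.

**Fiber theorem** [RS2, Theorem 4.1]. *We have $\pi(w)=v$ if and only if $wD\subseteq \mathrm{Cone}_\Omega(v)$.*

That paper leaves two problems open.

1. *Define the missing vectors so that the cones become the g-vector cones of the cluster algebra.* In [RS2, §4] this is said to appear hard, because the answer can be an imaginary root. For acyclic exchange matrices nothing is missing, and the identification with g-vector cones is proved in [RS3]; see also [Q]. The missing vectors were supplied for the oriented $n$-cycle in [RS4], by a gluing construction particular to affine type. I know of no other solved case.

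2. *Characterize sortable elements by pattern avoidance.* For acyclic $\Omega$ this is done in [RS1] using $\omega$. Those criteria are false in the presence of cycles [RS2, §5].

### New results

Theorem A strengthens the fiber theorem by placing each fiber in a simplicial subcone of $\mathrm{Cone}_\Omega(v)$.

**Theorem A.** *Let $v$ be sortable with support $J$.*

**(a)** *For each $r\notin J$ there is exactly one $\mu\in\mathcal N(v)$ such that*
$$E(\mu,\beta)\ge\omega(\beta,\alpha_r)\ \text{ for all }\beta\in N(v),\qquad E(\mu,\mu)=\omega(\mu,\alpha_r).$$
*Define $C^r(v)=\alpha_r+\mu$. This equals the skip vector whenever the latter is defined.*

**(b)** *The vectors $C^t(v)$, $t\in S$, form a basis of $V$. Hence*
$$\Sigma(v)=\{x\in V^*:\langle x,C^t(v)\rangle\ge0\text{ for all }t\in S\}$$
*is a pointed simplicial cone.*

**(c)** *We have $\pi(w)=v$ if and only if $wD\subseteq\Sigma(v)$. Moreover, $\Sigma(v)\cap\mathrm{Tits}=\mathrm{Cone}_\Omega(v)\cap\mathrm{Tits}$.*

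Formula (4.2) below computes $\mu$ in one pass through a sorting word.

Now let $B=(b_{st})$ be any integer matrix with $\delta_sb_{st}=-\delta_tb_{ts}$ for some $\delta_s>0$. Take $\kappa_{st}=\sqrt{|b_{st}b_{ts}|}$, and orient $t\to s$ when $b_{st}>0$. The vectors $\tilde\alpha_s=\sqrt{\delta_s}\,\alpha_s$ are the simple roots of the Cartan companion of $B$, and $\omega(\tilde\alpha_s,\tilde\alpha_t)=\delta_sb_{st}$. As in [RS3], we read c-vectors in the basis $(\tilde\alpha_s)$ and g-vectors in the basis of fundamental weights.

**Theorem B.** *Let $B$ be any skew-symmetrizable integer matrix.*

**(a)** *Mutation along a sorting word for $v$ produces a seed with c-vectors $c^t=\sqrt{\delta_t}\,C^t(v)$, exchange matrix $(\delta_s^{-1}\omega(c^s,c^t))$, and g-vector cone $\Sigma(v)$.*

**(b)** *The g-vector fan covers the Tits cone. The map $v\mapsto\Sigma(v)$ is a bijection from sortable elements to the maximal cones meeting the interior of the Tits cone. Two of these cones share a facet exactly when the two elements form a cover in the poset of sortable elements.*

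**(c)** *For $r\notin\operatorname{supp}v$, the vector $c^r=\sum_j m_j\tilde\alpha_j$ is a positive root of the Kac–Moody algebra of the Cartan companion, and*
$$K(c^r,c^r)=2\delta_r\Big(1-2\sum_j[b_{rj}]_+m_j\Big).$$
*It is imaginary if and only if its support contains an oriented cycle.*

**Theorem C.** *For every $W$, every $\Omega$ and every $w\in W$, the following are equivalent.*

1. *$w$ is sortable.*
2. *$w$ has a reduced word whose inversion sequence satisfies $E(\beta_j,\beta_i)\le0$ for all $i<j$.*
3. *Whenever $\beta,\gamma\in N(w)$ and $s_\gamma\beta$ is a positive root outside $N(w)$, we have $E(\beta,\gamma)\le0$.*

*The words in (2) are exactly those obtained from a sorting word by commuting adjacent letters.*

Here $s_\gamma$ is the reflection in $\gamma$, so (3) forbids a rank-two pattern in the inversion set.

That sortable elements give clusters was already announced in [RS2]. The main new points in Theorem B are the intrinsic description of the missing c-vectors and the fact that their walls remove nothing from the Tits cone.

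For skew-symmetric $B$, there are related results in representation theory. Positive c-vectors are dimension vectors of indecomposable modules [N], and Weyl chambers are g-vector cones for preprojective algebras [KM]. These may give another route to parts of Theorem B in that case. Our proofs use neither result. We make no claim about g-vector cones that miss the interior of the Tits cone.

## 2. Reflection at a sink

The *inversion sequence* of a reduced word $u=t_1\cdots t_l$ is $\gamma_i=t_1\cdots t_{i-1}\alpha_{t_i}$. It lists $N(u)$, and telescoping gives
$$u\xi=\xi-\sum_{i=1}^l K(\alpha_{t_i},\xi)\,\gamma_i. \tag{2.1}$$

Let $s$ be a sink of $\Omega|_J$. Obtain $\Omega'$ by directing all edges at $s$ away from $s$, and let $E'$ be its Euler form. Checking on simple roots, as in [RS1, §3], gives
$$E(\xi,\eta)=E'(s\xi,s\eta),\qquad E(\alpha_s,\xi)=\xi_s=E'(\xi,\alpha_s)\qquad(\xi,\eta\in V_J). \tag{2.2}$$

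In §§2–6, $v$ is sortable with support $J$, sorting word $a_1\cdots a_k$, and inversion sequence $\beta_1,\dots,\beta_k$. Our inductions on $k$ use the following notation.

If $k>0$, then $s=a_1$ is a sink of $J$. Rotating the admissible order of $J$ shows that $v'=sv$ is $\Omega'$-sortable, with sorting word $a_2\cdots a_k$ and inversion sequence $s\beta_2,\dots,s\beta_k$. Hence
$$\mathcal N(v)=\mathbb R_{\ge0}\alpha_s+s\,\mathcal N(v'). \tag{2.3}$$

**Lemma 2.1.** *If $i<j$, then $E(\beta_j,\beta_i)\le0$.*

*Proof.* For $i=1$, (2.2) gives $E(\beta_j,\alpha_s)=-(s\beta_j)_s\le0$. For $i>1$, use (2.2) and induction. ∎

## 3. The cone spanned by the inversions

**Lemma 3.1.** *If $\nu\in\mathcal N(v)$, $j\in S$ and $E(\nu,\alpha_j)>0$, then $\nu-\varepsilon\alpha_j\in\mathcal N(v)$ for all small $\varepsilon>0$.*

The proof adapts the link between sortable elements and torsion-free classes [AIRT, T]. To handle real weights $\kappa_{st}$, we unfold the diagram in the spirit of [H, EH].

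*Proof.* **Unfolding.** For each edge $e$, choose a graph $G_e$ and a positive function $\varphi_e$ on its vertices as follows.

- If $\kappa_e=2\cos(\pi/m)$, take the path $1,\dots,m-1$ with $\varphi_e(x)=\sin(\pi x/m)$.
- If $\kappa_e=q+q^{-1}$ with $q\ge1$, take the path $\mathbb Z$ with $\varphi_e(x)=q^x$.

Let $\mathcal X$ be the product of the vertex sets, and put $\varphi(x)=\prod_e\varphi_e(x_e)$. Write $x\sim_e y$ if $x$ and $y$ are adjacent in coordinate $e$ and equal elsewhere. Then
$$\sum_{y\sim_e x}\varphi(y)=\kappa_e\varphi(x). \tag{3.1}$$

Let $Q(\Omega)$ be the locally finite quiver on $S\times\mathcal X$ with an arrow $(t,x)\to(t',y)$ whenever $e:t\to t'$ and $x\sim_e y$. For a representation $X$ over $\mathbb Q$ of finite total dimension, put
$$d(X)=\sum_{t,x}\varphi(x)\,(\dim X_{t,x})\,\alpha_t .$$

**Claim.** *For each $\beta\in N(v)$ there is a representation $X$ of $Q(\Omega)$ with $d(X)\in\mathbb R_{>0}\beta$, such that $d(L)\in\mathcal N(v)$ for every subrepresentation $L\subseteq X$.*

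We use induction on $k$. For $\beta=\alpha_s$, take a one-dimensional representation. Otherwise, take a representation $X'$ of $Q(\Omega')$ satisfying the claim for $s\beta\in N(v')$. It is supported on $J\times\mathcal X$. For each $x$, consider
$$f_x:X'_{s,x}\longrightarrow\bigoplus X'_{t,y},$$
where the sum is over the neighbors of $(s,x)$.

The kernel of $f_x$ is a subrepresentation whose vector $d$ is a multiple of $\alpha_s$. But $\alpha_s\notin\mathcal N(v')$, because $s\mathcal N(v')$ consists of nonnegative vectors. So $f_x$ is injective.

Replace each $X'_{s,x}$ by $\operatorname{coker}f_x$, with the natural incoming maps. This is the Bernstein–Gelfand–Ponomarev reflection. It gives a representation $X$ of $Q(\Omega)$, and $d(X)=s\,d(X')$ by (3.1).

Given $L\subseteq X$, define $L'\subseteq X'$ by $L'_{t,y}=L_{t,y}$ for $t\ne s$ and $L'_{s,x}=f_x^{-1}(\bigoplus L_{t,y})$. The sequences
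$$0\to L'_{s,x}\to\bigoplus L_{t,y}\to L_{s,x}$$
are exact. By (3.1), $d(L)\in s\,d(L')+\mathbb R_{\ge0}\alpha_s$. The claim follows from (2.3).

**Conclusion.** Write $\nu$ as a positive combination of inversions. One of them, $\beta$, has $E(\beta,\alpha_j)>0$. Take $X$ as in the claim. By (3.1),
$$0<E(d(X),\alpha_j)=\sum_x\varphi(x)\Big(\dim X_{j,x}-\sum_{(t,y)\to(j,x)}\dim X_{t,y}\Big).$$
So for some $x$, the images of the incoming maps lie in a hyperplane of $X_{j,x}$. Replacing $X_{j,x}$ by that hyperplane gives a subrepresentation. Thus $d(X)-\varphi(x)\alpha_j\in\mathcal N(v)$, and the lemma follows by convexity. ∎

## 4. A complementarity problem

Fix $\lambda\in V^*$. For $\nu\in\mathcal N(v)$, put $\theta_\nu=\lambda-E(\nu,\cdot)$. Call $\nu$ a *solution for $(v,\lambda)$* if
$$\theta_\nu\le0\text{ on }\mathcal N(v),\qquad\theta_\nu(\nu)=0. \tag{4.1}$$
Define $\mu_0=0$ and
$$n_i=\big[\lambda(\beta_i)-E(\mu_{i-1},\beta_i)\big]_+,\qquad\mu_i=\mu_{i-1}+n_i\beta_i. \tag{4.2}$$

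**Proposition 4.1.**

1. *Every solution $\nu$ satisfies $E(\nu,\alpha_j)\le[\lambda(\alpha_j)]_+$ for all $j\in S$.*
2. *The vector $\mu=\mu_k$ is the unique solution.*
3. *If $i<l$ and $n_i,n_l>0$, then $E(\beta_l,\beta_i)=0$.*

*Proof.* For (1), we may suppose $E(\nu,\alpha_j)>0$. By Lemma 3.1,
$$0\ge\theta_\nu(\nu-\varepsilon\alpha_j)=-\varepsilon\,\theta_\nu(\alpha_j).$$
Hence $E(\nu,\alpha_j)\le\lambda(\alpha_j)$.

We prove (2) and (3) by induction on $k$, the case $k=0$ being trivial. Put
$$\lambda'(\xi)=\lambda(s\xi)-n_1E(\alpha_s,s\xi).$$
Since $n_1=[\lambda(\alpha_s)]_+$, we have $\lambda'(\alpha_s)=[-\lambda(\alpha_s)]_+$. Primes will refer to $(\Omega',v',\lambda')$. By (2.2),
$$\theta'_{\nu'}(\xi)=\theta_\nu(s\xi)\qquad\text{whenever }\nu=n_1\alpha_s+s\nu'\text{ and }\xi\in V_J. \tag{4.3}$$
So recursion (4.2) for $(v',\lambda')$ has coefficients $n_2,\dots,n_k$, and $\mu=n_1\alpha_s+s\mu'$.

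*Existence.* By induction, $\mu'$ is a solution for $(v',\lambda')$. Thus $\theta_\mu\le0$ on $s\mathcal N(v')$ and $\theta_\mu(s\mu')=0$. Part (1) gives
$$0\le\mu'_s=E'(\mu',\alpha_s)\le[-\lambda(\alpha_s)]_+ .$$
Therefore
$$\theta_\mu(\alpha_s)=-\theta'_{\mu'}(\alpha_s)=\mu'_s-[-\lambda(\alpha_s)]_+\le0.$$
If $n_1>0$, both terms vanish. Hence $\mu$ satisfies (4.1).

*Part (3).* If $n_1,n_l>0$ with $l>1$, then $\mu'_s=0$ forces $(s\beta_l)_s=0$. So $E(\beta_l,\beta_1)=0$ by (2.2). The case $i>1$ follows by induction.

*Uniqueness.* Let $\nu$ be a solution. Write $\nu=y\alpha_s+s\nu'$ with $\nu'\in\mathcal N(v')$ and $y\ge0$ minimal; the minimum exists because $\mathcal N(v')$ is closed. By (4.1), $y\,\theta_\nu(\alpha_s)=\theta_\nu(s\nu')=0$. Also
$$0\ge\theta_\nu(\alpha_s)=\lambda(\alpha_s)-y+\nu'_s .$$

If $y=0$, then $\lambda(\alpha_s)\le0$, so $n_1=0$.

If $y>0$, then $\nu'_s=0$. Otherwise $E'(\nu',\alpha_s)>0$, and Lemma 3.1 gives the decomposition $\nu=(y-\varepsilon)\alpha_s+s(\nu'-\varepsilon\alpha_s)$, contradicting minimality. Since $\theta_\nu(\alpha_s)=0$, we get $y=\lambda(\alpha_s)$.

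In both cases $y=n_1$. By (4.3), $\nu'$ is a solution for $(v',\lambda')$. So $\nu'=\mu'$ and $\nu=\mu$. ∎

## 5. Proof of Theorem A

For $r\notin J$, Proposition 4.1 with $\lambda=\omega(\cdot,\alpha_r)$ gives the existence and uniqueness in (a). For $j\in J$ we have $E(\alpha_r,\alpha_j)=-[\lambda(\alpha_j)]_+$. Proposition 4.1(1) therefore gives
$$E(C^r(v),\alpha_j)\le0\qquad(j\in J). \tag{5.1}$$

### 5.1. A recursion for all the walls

For $t\in S$, put $\gamma_0^t=\alpha_t$ and
$$\gamma_i^t=\begin{cases}-\gamma_{i-1}^t,&t=a_i,\\ \gamma_{i-1}^t+[\omega(\beta_i,\gamma_{i-1}^t)]_+\,\beta_i,&t\ne a_i.\end{cases} \tag{5.2}$$

**Lemma 5.1.**

1. *If $r\notin J$, then $\gamma_i^r=\alpha_r+\mu_i$, where $\mu_i$ is computed with $\lambda=\omega(\cdot,\alpha_r)$.*
2. *If the sorting word comes from an admissible order of an acyclic set containing $t$, then $\gamma_k^t$ is the skip vector of $t$. Also $\gamma_{i-1}^{a_i}=\beta_i$ for every $i$.*

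*Proof.* (1) Inductively,
$$\omega(\beta_i,\gamma^r_{i-1})=\big(\lambda(\beta_i)-E(\mu_{i-1},\beta_i)\big)+E(\beta_i,\mu_{i-1}).$$
The last term is nonpositive by Lemma 2.1. It vanishes when $n_i>0$, by Proposition 4.1(3). So the positive part of the left side is $n_i$.

(2) Consider an occurrence of a letter $y$ in the infinite word, where $y$ has not been skipped earlier. Let $u$ be the product of the letters used before this position. Let $A$ be the set of letters not skipped before it.

On $V_A$, the form $E(u\,\cdot,u\,\cdot)$ is the Euler form for the order of $A$ rotated to start at $y$. This follows by induction on the position: using a letter applies (2.2), and skipping one restricts the form. Since $y$ is a sink for the rotated order,
$$\omega(u\alpha_y,u\eta)=\sum_{z\in A\setminus\{y\}}\kappa_{yz}\eta_z\qquad(\eta\in V_A). \tag{5.3}$$

Apply (5.3) at each used letter $y=a_i$, with $\eta=\alpha_t$. It shows that $\gamma_i^t=a_1\cdots a_i\alpha_t$ until $t$ is skipped. In particular, $\gamma_{i-1}^{a_i}=\beta_i$.

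Now apply (5.3) at the first skip of $y=t$. Each later $\beta_l$ equals $u\eta$ for a positive root $\eta\in V_A$, so $\omega(\beta_l,u\alpha_t)\le0$. Thus $\gamma^t$ never changes again. ∎

If $J\cup\{r\}$ is acyclic, choose the sorting word from an admissible order of $J\cup\{r\}$. The two parts of the lemma show that $\alpha_r+\mu$ is the skip vector. This completes (a).

For any sorting word we now have $\gamma_k^t=C^t(v)$ for all $t$. Each step of (5.2) negates one vector and adds multiples of it to the others, so it takes bases to bases. This proves (b).

### 5.2. The new walls remove nothing from the Tits cone

Suppose $J\cup\{r\}$ contains an oriented cycle. Define $\rho,\bar\rho\in V_{J\cup\{r\}}$ by $\rho_r=\bar\rho_r=1$ and
$$\rho_j=\sum_{i\to j}\kappa_{ij}\rho_i,\qquad\bar\rho_j=\sum_{j\to i}\kappa_{ij}\bar\rho_i\qquad(j\in J).$$
Since $J$ is acyclic, these recursions determine nonnegative vectors. The first says that $E(\rho,\alpha_j)=0$ for $j\in J$.

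**Lemma 5.2.** *We have $\langle x,\rho\rangle\ge0$ for every $x\in\mathrm{Tits}$.*

*Proof.* Edge weights are at least $1$. So every arrow $i\to j$ inside $J$ satisfies
$$\rho_j\ge\rho_i,\qquad\bar\rho_j\le\bar\rho_i. \tag{5.4}$$
Let $\eta$ be the coordinatewise minimum of $\rho$ and $\bar\rho$.

First we show that $\eta\in W\rho$. By (5.4), the set $I=\{j\in J:\bar\rho_j<\rho_j\}$ is closed under following arrows inside $J$. Apply the reflections in $I$ to $\rho$ one at a time, in an admissible order. When $j$ is reached, its out-neighbors carry their $\bar\rho$-coordinates and its in-neighbors carry their $\rho$-coordinates. So its coordinate changes from $\rho_j$ to $(\rho_j+\bar\rho_j)-\rho_j=\bar\rho_j$. The final vector is $\eta$.

Next we show that, for every $j\in S$,
$$\sum_{j\to i}\kappa_{ij}\eta_i\ge\eta_j,\qquad\sum_{i\to j}\kappa_{ij}\eta_i\ge\eta_j. \tag{5.5}$$

- Let $j\in J$. If $\eta_i=\bar\rho_i$ for every out-neighbor $i$, the first sum is $\bar\rho_j\ge\eta_j$. Otherwise some out-neighbor $i\in J$ has $\eta_i=\rho_i\ge\rho_j\ge\eta_j$, by (5.4). The second inequality is symmetric.
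- Let $j=r$. The oriented cycle passes through $r$, and both $\rho$ and $\bar\rho$ are at least $1$ along it. So both sums are at least $1=\eta_r$.
- For all other $j$, we have $\eta_j=0$.

Adding the two inequalities in (5.5) gives $K(\alpha_j,\eta)\le0$ for all $j$. By (2.1), every vector in $W\eta=W\rho$ is nonnegative. Hence $\rho$ is nonnegative on every chamber $wD$. ∎

*Proof of Theorem A(c).* Since $\Sigma(v)\subseteq\mathrm{Cone}_\Omega(v)$, the "if" direction follows from the fiber theorem.

Conversely, let $\pi(w)=v$ and $x\in wD$. By the fiber theorem, we need only prove $\langle x,C^r(v)\rangle\ge0$ when $J\cup\{r\}$ has a cycle.

The sorting word begins with the letters of $J$ in an admissible order. Let $p_j$, for $j\in J$, be the corresponding inversions. To compute $p_j$, start from $\alpha_j$ and apply the earlier letters in decreasing order. Each sets its own coordinate to the weighted sum over its in-neighbors. Thus, for $i\in J$, the value $E(p_j,\alpha_i)$ is $1$ if $i=j$ and $0$ otherwise.

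The vector $\rho-C^r(v)$ lies in $V_J$. Expanding it in the basis $(p_j)$ gives
$$C^r(v)=\rho+\sum_{j\in J}E(C^r(v),\alpha_j)\,p_j .$$
The coefficients in the sum are nonpositive by (5.1). Also $\langle x,p_j\rangle\le0$, because $p_j\in N(v)\subseteq N(w)$. Lemma 5.2 now gives $\langle x,C^r(v)\rangle\ge0$.

Finally, let $x\in\mathrm{Cone}_\Omega(v)\cap\mathrm{Tits}$, and join $x$ to an interior point of $vD$. Every point of this segment other than $x$ is interior to $\mathrm{Cone}_\Omega(v)$ and lies in some chamber. That chamber lies in $\mathrm{Cone}_\Omega(v)$, whose walls are reflecting hyperplanes. By what we just proved, it lies in $\Sigma(v)$. Since $\Sigma(v)$ is closed, $x\in\Sigma(v)$. ∎

## 6. Proof of Theorem B

We use the following published facts.

- For every skew-symmetrizable $B$, the g-vector cones form a simplicial fan, and each c-vector is nonnegative or nonpositive [GHKK].
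- Consequently, by [NZ, Theorem 1.2], the g-vector cone of a seed is the cone on which all its c-vectors are nonnegative.
- Each negative skip vector of $v$ has the form $-\beta$, where $N(v)\setminus\{\beta\}=N(w)$ for some $w$ covered by $v$ [RS1, Proposition 5.2].

**(a)** We claim that after $i$ mutations the c-vectors are $c^t=\sqrt{\delta_t}\gamma_i^t$, and the current exchange matrix satisfies $\delta_sb_{st}=\omega(c^s,c^t)$. This holds initially.

Suppose it holds before mutating at $a=a_i$. By Lemma 5.1, $c^a=\sqrt{\delta_a}\beta_i$ is positive. So matrix mutation negates $c^a$ and replaces every other $c^t$ by $c^t+[b_{at}]_+c^a$. After rescaling, this is (5.2).

For $s,t\ne a$, the new value of $\delta_s^{-1}\omega(c^s,c^t)$ is
$$b_{st}+b_{sa}[b_{at}]_++[-b_{sa}]_+b_{at}.$$
The values in row and column $a$ change sign. This is the mutated exchange matrix, which proves the claim. By duality, the final g-vector cone is $\Sigma(v)$.

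**(b)** By Theorem A(c), the cones $\Sigma(v)$ are distinct, contain the chambers $vD$, and cover the Tits cone. A maximal g-vector cone meeting the interior of the Tits cone shares an interior point with some chamber $wD$. By the fan property, it equals $\Sigma(\pi(w))$. This proves the bijection.

Suppose $v$ covers $u$ among sortable elements. Choose $w\ge u$ covered by $v$ in the weak order. Then $\pi(w)=u$. The chambers $wD$ and $vD$ are adjacent, so $\Sigma(u)$ and $\Sigma(v)$ share a facet.

Conversely, suppose they share a facet. After exchanging $u$ and $v$, its normal $C^t(v)$ is negative. Then $t\in\operatorname{supp}v$, so $C^t(v)$ is a skip vector. Hence some $w$ covered by $v$ has its chamber adjacent to $vD$ across this facet, and $\pi(w)=u$. If $z$ is sortable and $u<z\le v$, then $z\not\le w$, so $w\vee z=v$. Applying $\pi$ gives $z=u\vee z=v$. Thus $v$ covers $u$.

**(c)** The $m_j$ are nonnegative integers and $m_r=1$. Inequality (5.1) reads
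$$m_j\le\sum_i[b_{ji}]_+m_i\qquad(j\in J). \tag{6.1}$$

Start with $\tilde\alpha_r$, and add the terms $m_j\tilde\alpha_j$ in the reverse of an admissible order of $J$. When $j$ is reached, the current vector has coordinate zero at $j$ and its final coordinates at all in-neighbors of $j$. By (6.1), its pairing with the $j$th simple coroot is at most $-m_j$. Root strings are unbroken [K, Proposition 5.1], so adding $m_j\tilde\alpha_j$ gives another root. Thus $c^r$ is a root.

Write $C^r(v)=\alpha_r+\mu$. The identity $E(\mu,\mu)=E(\mu,\alpha_r)-E(\alpha_r,\mu)$ gives
$$E(C^r(v),C^r(v))=1+2E(\mu,\alpha_r).$$
Rescaling yields the stated norm.

A root is imaginary exactly when its norm is nonpositive [K, Proposition 5.2]. Here that happens exactly when some $j$ with $m_j>0$ has an arrow $j\to r$. If so, (6.1) lets us follow arrows backward from $j$ inside the support. Since $J$ is acyclic, we reach $r$ and obtain a cycle. Conversely, any oriented cycle in the support passes through $r$ and supplies such a $j$. ∎

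**Example.** The problematic example of [RS2, §4] is
$$B=\begin{pmatrix}0&1&-1\\-1&0&1\\2&-2&0\end{pmatrix},$$
with generators $p,q,r$, symmetrizer $\delta=(2,2,1)$, and $v=qrq$. The inversions are $\alpha_q$, $\sqrt2\alpha_q+\alpha_r$ and $\alpha_q+\sqrt2\alpha_r$. The functional $\omega(\cdot,\alpha_p)$ takes the values $-1,0,1$ on them. So (4.2) gives $(n_1,n_2,n_3)=(0,0,1)$, and
$$c^p=\tilde\alpha_p+\tilde\alpha_q+2\tilde\alpha_r.$$
This is the imaginary root that Reading and Speyer found by computing g-vectors.

## 7. Proof of Theorem C

Lemma 2.1 gives (1)⇒(2).

For (2)⇒(3), let $\beta,\gamma$ be as in (3). Applying $w^{-1}$ to
$$\beta=s_\gamma\beta+K(\gamma,\beta)\gamma \tag{7.1}$$
shows that $K(\gamma,\beta)>0$. The prefix of the word whose last inversion is $\beta$ does not have $s_\gamma\beta$ as an inversion. By (7.1), it has $\gamma$ as an inversion. Since $\gamma\ne\beta$, the root $\gamma$ precedes $\beta$, so $E(\beta,\gamma)\le0$.

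For (3)⇒(1) we need a lemma. Recall that $w_J\in W_J$ is defined by $N(w_J)=N(w)\cap V_J$.

**Lemma 7.1.** *Suppose $w$ satisfies (3), $J\subseteq S$, and $w\notin W_J$. Then there are $r\notin J$ and $\beta\in N(w)\cap W_J\alpha_r$ such that no arrow goes from $\operatorname{supp}\beta$ to $r$.*

*Proof.* The element $w_J^{-1}w\ne e$ has a left descent $r\notin J$, and then $w_J\alpha_r\in N(w)$. Choose $u\in W_J$ of minimal length with $\beta=u\alpha_r\in N(w)$.

Let $\gamma\in N(u)$. Since $s_\gamma u$ is shorter than $u$, the positive root $s_\gamma\beta$ lies outside $N(w)$. Also $K(\gamma,\beta)=K(u^{-1}\gamma,\alpha_r)\ge0$, because $u^{-1}\gamma$ is a negative root in $V_J$. So (7.1) forces $\gamma\in N(w)$, and (3) gives $E(\beta,\gamma)\le0$.

By (2.1), $\beta-\alpha_r\in\mathcal N(u)$. Therefore
$$1=E(\beta,\beta)\le E(\beta,\alpha_r)=1-\sum_{j\to r}\kappa_{jr}\,(\beta)_j,$$
where $(\beta)_j$ is the $\alpha_j$-coordinate of $\beta$. Every term of the sum must vanish. ∎

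**(3)⇒(1) for acyclic $\Omega$.** We use induction on length and rank. Let $s$ be a sink of $\Omega$.

Suppose $\alpha_s\notin N(w)$. If $w\notin W_{S\setminus\{s\}}$, Lemma 7.1 gives an inversion whose support contains $s$ but no neighbor of $s$. Roots have connected support, so this inversion is $\alpha_s$, a contradiction. Hence $w\in W_{S\setminus\{s\}}$, and induction on rank applies.

Suppose $\alpha_s\in N(w)$. We check (3) for $sw$ and $\Omega'$. Let $\beta,\gamma\in N(sw)$, with $s_\gamma\beta$ positive and outside $N(sw)$.

- If $s_\gamma\beta\ne\alpha_s$, condition (3) for $w$ applies to $s\beta,s\gamma$. It gives $E'(\beta,\gamma)=E(s\beta,s\gamma)\le0$.
- If $s_\gamma\beta=\alpha_s$, then $\beta=\alpha_s-K(\gamma,\alpha_s)\gamma$. So $E'(\beta,\gamma)=-E'(\gamma,\alpha_s)\le0$ by (2.2).

By induction, $sw$ is $\Omega'$-sortable. Take its sorting word for an admissible order ending in $s$. Prefixing $s$ gives an $\Omega$-sorting word for $w$.

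**(3)⇒(1) in general.** Condition (3) passes to every $w_I$. So $w_I$ is sortable whenever $I$ is acyclic. Let $J=\operatorname{supp}\pi(w)$, which is acyclic.

Suppose $w\notin W_J$, and take $r,\beta$ from Lemma 7.1. The set $I=\operatorname{supp}\beta\subseteq J\cup\{r\}$ is acyclic, since it has no arrow into $r$. Thus $w_I\le\pi(w)$, and $\beta\in N(\pi(w))\subseteq V_J$. This contradicts $r\in\operatorname{supp}\beta$. Hence $w=w_J$ is sortable.

**The words in (2).** Let $a_1\cdots a_k$ be a sorting word for $w\ne e$, and put $s=a_1$. Let $t_1\cdots t_k$ be any reduced word for $w$, with inversion sequence $(\gamma_i)$ and $\gamma_m=\alpha_s$.

By (2.2), the inequalities $E(\gamma_i,\alpha_s)\le0$ for $i>m$ always hold. The inequalities $E(\alpha_s,\gamma_i)\le0$ for $i<m$ hold exactly when $s$ does not occur among $t_1,\dots,t_{m-1}$. In that case $t_m=s$, and (2.1) shows that $s$ commutes with all the earlier letters.

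So the inequalities involving $\alpha_s$ hold exactly when $s$ can be commuted to the front. Deleting it then leaves a reduced word for $sw$ with inversion sequence $(s\gamma_i)_{i\ne m}$. Equation (2.2) and induction on length finish the proof. ∎

**Example.** The counterexample in [RS2, §5] is $w=pqr$, with arrows $q\to p$, $r\to q$, $p\to r$ of weights $1,3,1$. It passes the tests based on $\omega$ but is not sortable. Here $\beta_1=\alpha_p$ and $\beta_3=4\alpha_p+3\alpha_q+\alpha_r$. We have $E(\beta_3,\beta_1)=1>0$, so Theorem C correctly rejects it.
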